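# Cluster Integrals and Lee–Yang Zeros of a 1-D $\delta$-function Bose Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every cluster integral of the one-dimensional repulsive $\delta$-function Bose gas, in finite or infinite volume, is shown to be its ideal-gas value times the mean of a random sign. Hence the grand partition function has no zero in the unit fugacity disc, whatever the coupling and the volume. At each finite positive coupling the cluster expansion converges in a strictly larger disc, uniformly in large volumes, and gives the Yang–Yang pressure up to an exponentially small error. We find the exact order of this enlargement at weak coupling, and the large-order behaviour of the cluster integrals at strong coupling.

keywords: $\delta$-function Bose gas, cluster expansion, Lee–Yang zeros, loop erasure, thermal Bethe ansatz

## 1 Introduction

The Bose gas of Lieb and Liniger [1] is the system for which Yang and Yang [2] devised the thermal Bethe ansatz (TBA). On a ring of length $L$, with $\hbar=2m=1$, it is defined by

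$$H_N=-\sum_{i=1}^N\frac{\partial^2}{\partial x_i^2}+2c\sum_{i<j}\delta(x_i-x_j),\qquad c\ge0. \tag{1.1}$$

We set $\beta=1$. A general temperature is restored by $c\to c\sqrt\beta$, $L\to L/\sqrt\beta$.

Dorlas, Lewis and Pulé [3] proved the TBA formula for the infinite-volume pressure at positive fugacity $z$. Kato and Wadati [4] computed the $N$-particle partition function from the Bethe equations. They wrote the cluster integrals $b_N$ as sums over trees and identified them with the Taylor coefficients of the TBA pressure. Kostov, Serban and Vu [5] developed a similar expansion for integrable field theories. The comparison in [4] is made at fixed $N$, and leaves open where the cluster expansion converges and whether it does so uniformly in $L$.

General convergence criteria for quantum gases are due to Ginibre [6] and to Poghosyan and Ueltschi [7]. For a repulsive potential of integral $2c$, the criterion for integrable potentials in [7] reads $c\pi^{-1/2}\sum_k(ze^a)^kk^{-1/2}\le a$ for some $a>0$. It requires both $z<1$ and $z\le\sqrt\pi/(ec)$, so its domain disappears at strong coupling.

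We derive a new exact formula, (2.11), for the cluster integrals in finite volume. It leads to the following results.

1. For all $N$, $L$ and $c$, the cluster integrals are bounded in modulus by those of the ideal Bose gas. The expansion therefore converges for $|z|<1$, and no larger disc works for all couplings.
2. For each $0<c<\infty$, it converges in a strictly larger disc, with exponentially small finite-size corrections.
3. At weak coupling and large $L$, the smallest Lee–Yang zero has $\log|z|$ of exact order $c^{2/3}$.
4. At strong coupling, $b_N\sim\mathrm{const}\,(-1)^{N-1}N^{-3/2}R^{-N}$, where $\log R=\zeta(3/2)/(\sqrt\pi c)+O(c^{-2})$.

The formula erases loops from a single Brownian path, an idea with several precedents. Helmuth [8] represented lattice gases of disjoint cycles by a walk weighted by its number of erased loops. Wiese and Fedorenko [9] related loop erasure diagrammatically to $\phi^4$ theory with $-2$ components. Barvinok's theorem on permanents of diagonally dominant matrices [10] is a discrete hard-core analogue of the zero-free unit disc.

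We derive the formula in §2 and apply it to the cluster expansion in §3. Section 4 extends it to non-integrable gases. The longer proofs are given in Appendices A–D.

## 2 Partition function in a finite volume

Let $Z_N=\operatorname{Tr}e^{-H_N}$ on symmetric functions. The cluster integrals $b_N(L)$ are defined by the formal power series

$$\Xi_L(z)=\sum_{N\ge0}Z_Nz^N,\qquad \log\Xi_L(z)=L\sum_{N\ge1}b_N(L)z^N. \tag{2.1}$$

A superscript $0$ refers to the ideal gas, $c=0$. In terms of the heat kernel $g_t$ of the ring,

$$b_N^0(L)=\frac{g_N(0)}N,\qquad g_t(x)=\frac1{\sqrt{4\pi t}}\sum_{n\in\mathbb Z}e^{-(x+nL)^2/4t}. \tag{2.2}$$

We first expand $\log\Xi_L$ in diagrams, then reduce the diagrams to single loops, and finally sum the series.

### 2.1 Expansion in diagrams

Let $w_N$ be the measure on closed Brownian paths $\omega$ of duration $N$, with transition density $g_t$ and arbitrary starting point. Its mass is $Lg_N(0)$. We cut such a loop into $N$ *legs* of unit duration. The Feynman–Kac formula gives the loop representation [6]

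$$\Xi_L=\sum_{n\ge0}\frac1{n!}\sum_{N_1,\dots,N_n\ge1}\int\prod_{i=1}^n\frac{z^{N_i}}{N_i}w_{N_i}(d\omega_i)\,
\exp\Big(-c\sum_{\eta\ne\eta'}\int_0^1\delta(\eta(\tau)-\eta'(\tau))\,d\tau\Big), \tag{2.3}$$

where the last sum is over ordered pairs of distinct legs.

The integrals in the exponent are Brownian local times. They have all exponential moments, because the $\delta$-function is of Kato class in one dimension. Their moments are given by Kac's formula [11], that is, by integrating products of heat kernels against the $\delta$-functions. Thus each $b_N(L)$ is entire in $c$ and equals its perturbation series.

The term of order $m$ has vertices $v_i=(x_i,\tau_i)$, with $0<\tau_i<1$ and $1\le i\le m$. Each vertex has two *slots*, one for each leg meeting there. Following the loops from each slot to the next defines a permutation $\pi$ of the slots. Its weight is

$$I(\pi)=\int\prod_i dv_i\prod_{\text{slots }a}G(v_a,v_{\pi a}),\qquad
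G(v,v')=\sum_{\substack{n\ge0\\ n+\tau'-\tau>0}}z^ng_{n+\tau'-\tau}(x'-x), \tag{2.4}$$

where $v_a$ is the vertex of slot $a$. Loops without slots sum to $\Xi_L^0$. For a loop with slots, the factor $1/N_i$ cancels the choice of its first leg. Hence

$$\Xi_L/\Xi_L^0=\sum_m\frac{(-c)^m}{m!}\sum_\pi I(\pi).$$

Let $\sigma_i$ exchange the two slots of vertex $i$. We call $\pi$ *connected* if $\pi$ and the $\sigma_i$ generate a transitive group. Since $I$ factorizes over components, taking the logarithm selects the connected permutations.

For $o=(x,0)$, the semigroup property gives

$$z\partial_zG(v,v')=\int dx\,G(v,o)G(o,v'),\qquad z\partial_z\log\Xi_L^0=\int dx\,G(o,o).$$

So $z\partial_z$ inserts a *root* $o$ with a single slot, and

$$z\partial_z\log\Xi_L=\sum_{m\ge0}\frac{(-c)^m}{m!}\sum_{\pi\text{ connected}}I(\pi). \tag{2.5}$$

From now on $\pi$ permutes $2m+1$ slots, and $I$ includes the integral over the position of the root.

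### 2.2 Reduction to a single loop

A *chord* is a pair $(s,t)$ with $s<t$. We say that $(s',t')$ *overhangs* $(s,t)$ if

$$s<s'<t<t'. \tag{2.6}$$

In a family of chords, a member is *terminal* if no member overhangs it. The name is taken from [12].

If a permutation $\gamma$ is a single cycle, it lists the slots in order, starting from the root. Each vertex then becomes a chord joining the positions of its two slots. Let $\operatorname{Ter}(\gamma)$ be the set of terminal vertices. In Appendix A we prove that every connected $\pi$ has exactly one representation

$$\pi=\gamma\prod_{i\in S}\sigma_i,\qquad \gamma\text{ a single cycle},\quad S\subseteq\operatorname{Ter}(\gamma). \tag{2.7}$$

The two slots of a vertex lie at the same point, so $I(\pi\sigma_i)=I(\pi)$. The inner sum in (2.5) therefore equals $\sum_\gamma2^{\#\operatorname{Ter}(\gamma)}I(\gamma)$.

Along $\gamma$ the heat kernels join into one closed path, whose duration is the exponent of $z$. For a path $\omega$, define the measure on chords

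$$\alpha(ds\,dt)=2c\sum_{n\ge1}\delta(t-s-n)\,\delta(\omega(t)-\omega(s))\,ds\,dt. \tag{2.8}$$

It is a finite sum of local-time measures, and its marginals have no atoms. We write $|\alpha|$ for its mass. The factor 2 accounts for the two orders of the slots of a vertex. The coefficient of $z^N$ in (2.5) gives

$$b_N(L)=b_N^0(L)\,\mathbb E\,W(\omega),\qquad
W=\sum_{m\ge0}\frac{(-1)^m}{m!}\int2^{\#\operatorname{Ter}(e_1,\dots,e_m)}\prod_{i=1}^m\alpha(de_i). \tag{2.9}$$

Here $\omega$ has the law $w_N/(Lg_N(0))$. The series is dominated by $e^{2|\alpha|}$, which is integrable.

### 2.3 Summation by loop erasure

Given $\omega$, let $\Pi$ be a Poisson process of chords with intensity $\alpha$. Examine its chords in increasing order of their right ends. *Accept* $(s,t)$ unless $s$ is covered by a chord already accepted. Accepting $(s,t)$ erases the loop $\omega|_{[s,t]}$. Let $\nu$ be the number of accepted chords.

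For a finite set $S$ of chords, let $\mathcal C(S)$ be the set of all chords that overhang no member of $S$. A chord of $\Pi$ is rejected exactly when it overhangs an accepted one. By induction on the right ends, the accepted set is the unique solution of $S=\Pi\cap\mathcal C(S)$. The Mecke formula for Poisson processes gives

$$\mathbb P(\nu=k\mid\omega)=\frac1{k!}\int_{S\subseteq\mathcal C(S)}e^{-\alpha(\mathcal C(S))}\prod_{i=1}^k\alpha(de_i),\qquad S=\{e_1,\dots,e_k\}. \tag{2.10}$$

In (2.9), $2^{\#\operatorname{Ter}}$ counts the subsets $S$ for which all $m$ chords lie in $\mathcal C(S)$. Fix $S$, of size $k$, and sum over the remaining chords. This produces $e^{-\alpha(\mathcal C(S))}$, so $W=\sum_k(-1)^k\,\mathbb P(\nu=k\mid\omega)$. We have proved, for all $N$, $L$ and $c\ge0$,

$$\boxed{\,b_N(L)=b_N^0(L)\;\mathbb E(-1)^\nu.\,} \tag{2.11}$$

For example, when $N=2$ every chord of $\Pi$ overhangs the earlier ones, so $W=2e^{-|\alpha|}-1$.

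## 3 Cluster Expansion

### 3.1 Bounds uniform in the coupling

Formula (2.11) gives

$$|b_N(L)|\le b_N^0(L). \tag{3.1}$$

Thus the series for $\log\Xi_L$ converges for $|z|<1$. In particular, **$\Xi_L$ has no zero in the open unit disc, for any $L$ and any $c\ge0$.**

Inequality (3.1) by itself has a second explanation. By the alternating sign property of repulsive gases [13], the clusters of $n$ loops in (2.3) have sign $(-1)^{n-1}$. Their absolute values add up to the modulus of the cluster integral of spinless fermions, which do not feel a contact interaction. The full formula (2.11) will be needed to pass the unit circle.

Define $b_N=b_N(\infty)$ by (2.11) with loops on the line, and put

$$b_N^0=(4\pi)^{-1/2}N^{-3/2},\qquad P(z)=\sum_{N\ge1}b_Nz^N.$$

Then

$$|b_N(L)-b_N|\le3\big(b_N^0(L)-b_N^0\big)=6b_N^0\sum_{n\ge1}e^{-n^2L^2/4N}. \tag{3.2}$$

Indeed, loops that wind around the ring contribute at most $b_N^0(L)-b_N^0$. The others lift to loops on the line. The lift has the same $\alpha$ unless it reaches distance $L/2$ from its starting point. By the reflection principle this has probability at most $2e^{-L^2/4N}$, and $W$ then changes by at most 2. This proves (3.2). In particular, the $b_N$ are the infinite-volume cluster integrals of [4].

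Put $y=-\log|z|>0$. We sum (3.2) over $N$ by the Poisson summation formula, using

$$\int_0^\infty\frac{L\,e^{-n^2L^2/4t-yt}}{\sqrt{4\pi}\,t^{3/2}}\,dt=\frac{e^{-nL\sqrt y}}n .$$

The result is

$$|\log\Xi_L(z)-LP(z)|\le-6\sum_{j\in\mathbb Z}\log\big(1-e^{-L\sqrt{y+2\pi ij}}\big). \tag{3.3}$$

The right side does not depend on $c$, and is $(6+o(1))e^{-L\sqrt y}$ as $L\to\infty$. For $c=0$ and $z>0$, the left side is exactly one third of it.

### 3.2 Convergence beyond the unit disc

The signs in (2.11) cancel at an exponential rate. In Appendix B we prove that for every $\bar c<\infty$ there is $a>0$ such that

$$\boxed{\,|b_N(L)|\le2e^{-ac^{2/3}N}\,b_N^0(L)\,}\qquad(N\ge1,\ \ 0<c\le\bar c,\ \ c^{-1/3}\le L\le\infty). \tag{3.4}$$

For these $L$, the function $\Xi_L$ has no zero in the disc $|z|<\exp(ac^{2/3})$. On each compact subset of this disc there is $\epsilon>0$ such that

$$\log\Xi_L(z)=LP(z)+O(e^{-\epsilon L}). \tag{3.5}$$

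To obtain (3.5), use (3.2) for $N\le\epsilon'L$ and (3.4) for $N>\epsilon'L$, with $\epsilon'$ small.

### 3.3 Weak and strong coupling

So far the Bethe ansatz has not been used. We now invoke the following theorem [2, 3]. For $c>0$ and $z>0$,

$$\lim_{L\to\infty}\frac{\log\Xi_L(z)}L=\int\frac{dk}{2\pi}f(k),\qquad f=\log\big(1+ze^{-k^2+Kf}\big). \tag{3.6}$$

Here $K$ is convolution with $c/[\pi(c^2+k^2)]$, and $f$ is the increasing limit of the iteration started from $f=0$. By (3.5), the series $P(z)$ sums to this TBA pressure on the positive part of the disc. We also write $P(z)$ for (3.6) at all $z>0$.

Let $R(c)$ be the radius of convergence of $P$, and define the zero-free radius

$$r(c)=\liminf_{L\to\infty}\ \inf\{|z|:\Xi_L(z)=0\}.$$

We use the Borel–Carathéodory inequality: if $\phi$ is holomorphic and $\operatorname{Re}\phi\le M$ in $|x-x_0|<\rho$, then

$$|\phi^{(n)}(x_0)|\le2\,n!\,\rho^{-n}\big(M-\operatorname{Re}\phi(x_0)\big),\qquad n\ge1. \tag{3.7}$$

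Apply it to $L^{-1}\log\Xi_L$ in a zero-free disc, using $|\Xi_L(z)|\le\Xi_L(|z|)$. This gives $r\le R$. Together with (3.4),

$$1<r(c)\le R(c)\qquad(0<c<\infty). \tag{3.8}$$

At weak coupling there are constants $0<a<A<\infty$ such that, for all sufficiently small $c>0$,

$$a\,c^{2/3}\le\log r(c)\le A\,c^{2/3}. \tag{3.9}$$

The lower bound follows from (3.4), and the upper bound is proved in Appendix C. Thus the exponent $2/3$ in (3.4) is optimal.

For each sufficiently large $c$, we have as $N\to\infty$

$$b_N=(-1)^{N-1}b_N^0\,R(c)^{-N}\big(B(c)+O(1/N)\big), \tag{3.10}$$

where

$$\log R(c)=\frac{\zeta(3/2)}{\sqrt\pi\,c}+O(c^{-2}),\qquad B(c)=1+O(c^{-1}). \tag{3.11}$$

These formulas are derived in Appendix D. In particular, $r(c)\to1$ both as $c\to0$ and as $c\to\infty$.

## 4 Concluding remarks

The order-by-order agreement of [4] has been strengthened to convergence uniform in the volume, in a disc that contains the closed unit disc.

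The derivation of (2.11) uses the positivity and the semigroup property of the heat kernel, but not its explicit form. It therefore applies to any one-particle Hamiltonian $h=-\partial_x^2+V$ on the ring with $V$ bounded. With Kronecker deltas and sums over sites, it also applies to the Bose–Hubbard model

$$H=\sum_{x,y}h_{xy}a_x^\dagger a_y+\sum_xc_xn_x(n_x-1),\qquad c_x\ge0,$$

on any finite graph, where $h$ is real symmetric and $h_{xy}\le0$ for $x\ne y$. In both cases

$$[z^N]\log\Xi=\frac{\operatorname{Tr}e^{-Nh}}N\;\mathbb E(-1)^\nu. \tag{4.1}$$

Hence $\Xi\ne0$ for $|z|<e^{E_0}$, where $E_0$ is the lowest eigenvalue of $h$, for every strength of the repulsion and every lattice dimension.

We have not shown that $r(c)=R(c)$. The upper bound in (3.9) concerns $r$, while (3.11) concerns $R$.

## Appendix A. A proof of (2.7)

We use the vertex-splitting recursion familiar from circuit partition polynomials [14].

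Consider more generally a finite rooted set with a family $\mathcal P$ of disjoint pairs that avoid the root. Other elements may be unpaired. Connectedness and terminal pairs are defined as before. We argue by induction on $\#\mathcal P$. If $\mathcal P$ is empty, a connected permutation is a single cycle, and the claim holds.

Otherwise fix a connected $\pi$ and consider its class $\{\pi\prod_{j\in S}\sigma_j:S\subseteq\mathcal P\}$. Follow $\pi$ from the root to the first paired element $a$. This element exists by connectedness, and it is the same throughout the class. Let $i=\{a,a'\}$ be its pair and $\mathcal P'=\mathcal P\setminus\{i\}$. The class splits into two $\mathcal P'$-classes, $\mathcal D$ and $\mathcal D\sigma_i$.

At least one of them is $\mathcal P'$-connected. For if $\pi$ is not, there are exactly two orbits, containing $a$ and $a'$ respectively. The permutation $\pi\sigma_i$ joins the cycles through $a$ and $a'$ and leaves the others unchanged, so it is $\mathcal P'$-connected.

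Let $\gamma$ be a single cycle in the class. The chord $i$ begins first, so it overhangs nothing. Deleting it does not change which other chords are terminal. Moreover, $\gamma\sigma_i$ has two cycles, one of which consists of the elements after $a$ up to and including $a'$. Hence $\gamma\sigma_i$ is $\mathcal P'$-connected if and only if another pair has exactly one element between $a$ and $a'$. This says that $i$ is not terminal.

If both $\mathcal P'$-classes are connected, then $i$ is never terminal, and the induction hypothesis applies to each class. If only $\mathcal D$ is connected, all single cycles lie in $\mathcal D$, and $i$ is terminal for all of them. The induction hypothesis represents the members of $\mathcal D$ uniquely with $i\notin S$. Adding $i$ to $S$ represents those of $\mathcal D\sigma_i$. This proves (2.7).

## Appendix B. A proof of (3.4)

In this appendix $C$, $M$, $M'$, $\delta$ and $\delta_i$ denote positive constants depending only on $\bar c$. Put $T=\lceil c^{-2/3}\rceil$, so that $1\le cT^{3/2}\le C$. Since $L\ge c^{-1/3}$,

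$$\frac{e^{-x^2/4t}}{\sqrt{4\pi t}}\le g_t(x)\le\frac1{\sqrt{4\pi t}}+\frac1L\le Ct^{-1/2}\qquad(0<t\le16T). \tag{B.1}$$

We show that each time interval of length $16T$ cancels a fixed fraction of the signs.

**Reduction to one block.** Let $\Lambda_t$ be the part of $[0,t]$ not covered by the closed intervals of the chords accepted up to time $t$. Divide $[0,N]$ into blocks of length $16T$, the last possibly shorter. Let $\nu_j$ count the accepted chords ending in block $j$.

For fixed $\omega$, the Poisson chords ending in different blocks are independent. A block depends on the earlier ones only through the set $\Lambda$ at its start. Hence, given $\omega$ and the sets $\Lambda$ at all block boundaries, the $\nu_j$ are independent. Let $\chi_j$ be the corresponding conditional mean of $(-1)^{\nu_j}$. It depends only on the two sets $\Lambda$ at the ends of block $j$ and on $\omega$ up to the end of that block. We have

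$$W=\mathbb E\Big[\prod_j\chi_j\,\Big|\,\omega\Big],\qquad|\chi_j|\le1.$$

On $[0,N/2]$, the loop has density at most $g_{N/2}(0)/g_N(0)\le\sqrt2$ with respect to unconditioned Brownian motion. For the latter we shall prove

$$\mathbb E\big[\,|\chi_j|\;\big|\;\text{path and chords before block }j\,\big]\le1-\delta. \tag{B.2}$$

We may take $\delta\le1/4$. Then

$$|\mathbb EW|\le\sqrt2\,(1-\delta)^{\lfloor N/32T\rfloor}\le2e^{-\delta N/32T},$$

which is (3.4). From now on $\omega$ is unconditioned Brownian motion.

**Moments.** For a path of duration at most $16T$,

$$\mathbb E|\alpha|^m\le C(cT^{3/2})^m\le C\qquad(m\le4). \tag{B.3}$$

To see this, fix the order of the $2m$ ends in Kac's formula. Bound each heat kernel arriving at a right end by (B.1). The remaining kernels integrate to one, in decreasing order of the left ends.

Let $\tau_i$ be the common fractional part of the ends of chord $i$. Sum over the integer parts in reverse chronological order. A left end gives at most $16T$. The right end of chord $i$ gives at most $C\sqrt T\{\tau_i-\tau_{j(i)}\}^{-1/2}$. Here $j(i)$ is the chord owning the preceding end, and braces denote the fractional part. If $j(i)=i$, the gap is a positive integer and the bound is $C\sqrt T$.

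The graph $i\to j(i)$ consists of trees attached to cycles. The $\tau$-integrals over the trees are finite because $\{\tau\}^{-1/2}$ is integrable. Those over cycles of length at least two are finite because its convolution square on the circle is bounded by $2\pi$. This proves (B.3).

**Good windows.** Fix the past and shift time so that the block is $[0,16T]$. Let $\eta_1,\eta_2$ be the restrictions of $\omega$ to

$$J_1=[4T,8T],\qquad J_2=[12T,16T],$$

each regarded as a path on $[0,4T]$. For such a path, call a chord *outer* if $s<T$ and $t>3T$, and *inner* if $T<s<t<3T$. Let $X$, $Y$ and $V$ be the $\alpha$-masses of the outer chords, the inner chords and all chords.

An outer chord of length $n$ and an inner chord of length $n'$ have mean joint density

$$4c^2g_{n'}(0)g_{n-n'}(0)\ge\frac{c^2}{4\pi T}.$$

Their positions have total measures $T^2$ and $T(2T-1)$. Thus $\mathbb E[XY]\ge c^2T^3/4\pi\ge1/4\pi$. Also $\mathbb E[(XY)^2]\le\mathbb EV^4\le C$. By the Paley–Zygmund inequality, $\mathbb P(XY\ge1/8\pi)\ge2\delta_1$.

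Let $\mathcal G$ be the set of paths with $XY\ge1/8\pi$, with $V\le M$, and with both endpoints within $M\sqrt T$ of $\omega(0)$. For $M$ large, $\mathbb P(\eta_1\in\mathcal G)\ge\delta_1$. On $\mathcal G$,

$$X\min(1,Y)\,e^{-V}\ge\frac{e^{-M}}{8\pi M}. \tag{B.4}$$

**Screening of the past.** The surviving past $\Lambda_0$ may be very dense near $\omega(0)$. We use the first window to erase the part of it that the second window would meet.

Let $s_i$ be the smallest left end in $\Lambda_0$ of a Poisson chord ending in $J_i$, with $s_i=+\infty$ if there is none. Given $\omega$, the variables $s_1,s_2$ are independent. The law of $s_i$ depends on $\eta_i$ by the same rule for both $i$, because the windows differ by an integer shift.

Let $Q$ be the law of $(\eta_1,s_1)$. The joint law of $(\eta_1,s_1)$ and $(\eta_2,s_2)$ then has density

$$\frac{g_{4T}(\eta_2(0)-\eta_1(4T))}{g_{4T}(\eta_2(0)-\omega(0))}$$

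with respect to $Q\otimes Q$. By (B.1), this density is at least $\delta_2$ when both paths lie in $\mathcal G$. Since $Q\otimes Q$ is symmetric,

$$\mathbb P(\eta_1,\eta_2\in\mathcal G,\ s_1\le s_2)\ge\tfrac12\delta_1^2\delta_2=:2\delta_3. \tag{B.5}$$

Let $V'$ be the mass of the chords from $(0,12T)$ to $J_2$. By (B.3), we can choose $M'$ with $\mathbb P(V'>M')\le\delta_3$. Given $\omega$, there is no such chord with probability $e^{-V'}$, independently of $s_1,s_2$. Hence the event

$$\mathcal E=\{\eta_2\in\mathcal G,\ \ s_1\le s_2,\ \ \text{no Poisson chord from }(0,12T)\text{ to }J_2\}$$

has probability at least $\delta_3e^{-M'}$, whatever the past.

On $\mathcal E$, every chord entering $J_2$ from an earlier time is rejected. An accepted one would have to start in $\Lambda_0$, at a time at least $s_2\ge s_1$. But all of $[s_1,0]$ is covered by time $8T$. Indeed, either the chord from $s_1$ to $J_1$ was accepted, or $s_1$ had already been covered by a chord ending in the present block.

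**Cancellation.** Condition on $\omega$ and on all Poisson chords not contained in $J_2$. These determine whether $\mathcal E$ occurs. On $\mathcal E$, consider two possibilities for the chords contained in $J_2$:

- There is one outer chord and nothing else. This has probability $Xe^{-V}$.
- There are one outer chord, one inner chord and nothing else. This has probability $XYe^{-V}$.

In both cases these chords are accepted, and the outer chord has the same distribution. It covers the inner one, so the final set $\Lambda_{16T}$ also has the same distribution. But $\nu_j$ differs by one. The conditional signed measure $\mathbb E[(-1)^{\nu_j};\Lambda_{16T}\in\cdot\,]$ therefore has total variation at most

$$1-2X\min(1,Y)\,e^{-V}\mathbf 1_{\mathcal E}.$$

Now average over the chords on which we conditioned. The averaged measure has total variation $\mathbb E[\,|\chi_j|\mid\omega,\Lambda_0]$, and the total variation norm is convex. Averaging also over $\omega$, and using (B.4) and the bound on $\mathbb P(\mathcal E)$, we obtain (B.2).

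## Appendix C. A proof of (3.9)

We first show that, for $0<c\le1$ and $\mu\ge0$,

$$P(e^\mu)\le P^0(1)+324\max(\mu^2/c,\ c^{1/3}). \tag{C.1}$$

Put $u=6\max(\sqrt\mu,c^{1/3})$ and $\lambda=u^3/2c\ge108$. Define

$$F=F_0+\lambda\varphi,\qquad F_0=-\log\big(1-e^{-k^2-u^2}\big),\qquad\varphi=\frac{u^2}{k^2+u^2}.$$

The iteration in (3.6) is monotone. So $f\le F$, provided that

$$\mu+KF-F\le k^2+\log(1-e^{-F}).$$

We have $1-e^{-F}=(1-e^{-\lambda\varphi})+e^{-\lambda\varphi}e^{-k^2-u^2}$. By concavity of the logarithm, it suffices to verify

$$\mu+(KF_0-F_0)+\lambda(K\varphi-\varphi)\le k^2-(k^2+u^2)e^{-\lambda\varphi}. \tag{C.2}$$

The Fourier multiplier of $K$ is $e^{-c|x|}$. Expanding $F_0$ in Gaussians gives

$$|KF_0-F_0|\le\frac{2c}{\sqrt\pi}\sum_{n\ge1}\frac{e^{-nu^2}}{\sqrt n}\le\frac{2c}u.$$

The first two terms of (C.2) therefore total at most $u^2/27$. The third is

$$\frac{u^4}2\,\frac{k^2-u(u+c)}{(k^2+u^2)(k^2+(u+c)^2)}.$$

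It is at most $u^2/8$ everywhere. Since $c\le u$, it is at most $-u^2/16$ for $|k|\le u/2$.

The right side of (C.2) increases with $|k|$. It equals $-u^2e^{-\lambda}$ at $k=0$, and exceeds $u^2/5$ at $|k|=u/2$. So (C.2) holds in both regions. Integrating $F$ gives $P(e^\mu)\le P^0(1)+u^4/4c$, which is (C.1).

Next, for a loop of duration $N$ on the line,

$$\mathbb E|\alpha|=2c\sum_{n=1}^{N-1}(N-n)\frac{g_n(0)g_{N-n}(0)}{g_N(0)}\le\frac{\sqrt\pi}2\,cN^{3/2}.$$

Since $\mathbb P(\nu\ge1)\le\mathbb E|\alpha|$, formula (2.11) gives $b_N\ge b_N^0(1-\sqrt\pi\,cN^{3/2})$. At $\mu_0=-9c^{2/3}$ this has two consequences. First,

$$P^0(1)-P(e^{\mu_0})\le\sum_Nb_N^0\min\big(2,\ 9c^{2/3}N+\sqrt\pi\,cN^{3/2}\big)\le Cc^{1/3}. \tag{C.3}$$

Second, comparing sums with integrals, we find for small $c$

$$\partial_\mu^3P(e^\mu)\Big|_{\mu_0}\ge\frac{c^{-5/3}}{\sqrt{4\pi}}\Big(\frac{\Gamma(5/2)}{9^{5/2}}-\frac{6\sqrt\pi}{9^4}+o(1)\Big)\ge10^{-3}c^{-5/3}. \tag{C.4}$$

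Let $A\ge1$. Suppose that, along a sequence $L\to\infty$, the function $\Xi_L(e^\mu)$ has no zero in $|\mu-\mu_0|<Ac^{2/3}$. Apply (3.7) with $n=3$ to $L^{-1}\log\Xi_L(e^\mu)$. Its real part is bounded by its value at $\mu=Ac^{2/3}$. Its derivatives at $\mu_0$ converge by (3.3). Letting $L\to\infty$ and using (C.1) and (C.3), we get

$$\partial_\mu^3P(e^\mu)\Big|_{\mu_0}\le\frac{C'A^2c^{1/3}}{A^3c^2}=\frac{C'}A\,c^{-5/3},$$

with an absolute constant $C'$. For $A>10^3C'$ this contradicts (C.4). So the disc contains a zero for every sufficiently large $L$, which proves the upper bound in (3.9).

## Appendix D. A derivation of (3.10) and (3.11)

Let $\mathcal B$ be the Banach space of bounded even holomorphic functions on $|\operatorname{Im}k|<1$. For $c\ge2$, the operator $K$ maps even $L^1$ functions into $\mathcal B$ with norm at most $1/c$. In terms of $h=Kf$, equation (3.6) reads

$$h=K\log\big(1+ze^{-k^2+h}\big). \tag{D.1}$$

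For $z$ in a compact subset of $\mathbb C\setminus(-\infty,-1]$, the logarithm is a bounded holomorphic map from a small ball of $\mathcal B$ into $L^1$. By Cauchy's estimate, (D.1) is a contraction on a smaller ball when $c$ is large. Its fixed point is holomorphic in $z$, and for $z>0$ it is the solution in (3.6). Thus $P$ is holomorphic in

$$\{|z|<e^{0.04}\}\setminus\{|\log(-z)|\le0.05\}. \tag{D.2}$$

Near $z=-1$, we parametrize the solution by the zeros $k=\pm iu$ of the argument of the logarithm. For $|u|<1/2$ and small $h$, put

$$z=-e^m,\qquad m=-u^2-h(iu),\qquad d(k)=\frac{h(k)-h(iu)}{k^2+u^2}.$$

Since $h$ is even, $d$ is holomorphic in $k$ and $u$. By the maximum principle, $|d(k)|\le C\|h\|/(1+k^2)$ for real $k$. With $\varepsilon=(k^2+u^2)(1-d)$, we have

$$1+ze^{-k^2+h}=1-e^{-\varepsilon}=\frac{k^2+u^2}{k^2+1}\,e^q,$$

$$q=\log(k^2+1)+\log(1-d)+\log\frac{1-e^{-\varepsilon}}\varepsilon.$$

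For real $k$ we have $|\operatorname{Im}\varepsilon|<1$, so $(1-e^{-\varepsilon})/\varepsilon=\int_0^1e^{-t\varepsilon}dt$ has positive real part. Hence $q$ is holomorphic in $(u,h)$, and $|q|\le C/(1+k^2)$.

For real $u>0$, the rational factor can be integrated explicitly. Equation (D.1) and the pressure become

$$h=\log\frac{k^2+(c+u)^2}{k^2+(c+1)^2}+Kq,\qquad P=u-1+\int\frac{dk}{2\pi}\,q. \tag{D.3}$$

These equations make sense for all $|u|<1/2$. For large $c$ the first is again a contraction, and its solution $h=O(1/c)$ is holomorphic in $u$. Therefore, uniformly in $u$,

$$m(u)=-u^2+O(1/c),\qquad P(u)=u+\Phi(u^2)+O(1/c). \tag{D.4}$$

Here $\Phi$ is holomorphic and independent of $c$, and

$$\Phi(0)=\int\frac{dk}{2\pi}\log(1-e^{-k^2})=-\frac{\zeta(3/2)}{\sqrt{4\pi}}.$$

By Rouché's theorem, $m'$ has exactly one zero $u_*$ in $|u|<0.4$. It is real by symmetry, and $u_*=O(1/c)$. Put $m_*=m(u_*)$. Then

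$$m_*-m(u)=w(u)^2,\qquad w(u)=(u-u_*)(1+O(1/c)),$$

and $u$ is a holomorphic function of $w$ for $|w|<0.3$. By (D.4),

$$P=P(u_*)+Bw+O(w^2),\qquad B=1+O(1/c). \tag{D.5}$$

Substituting $w=\sqrt{m_*-m}$ defines $P$ in $|m|<0.08$, slit along $m\ge m_*$. For real $m$ near $-1/16$, the parameter $u$ is real and near $1/4$. There, uniqueness in (D.1) shows that this function agrees with the one in (D.2). The overlap of the two domains is connected, so they agree throughout it.

Thus $P$ is holomorphic in $|z|<e^{0.04}$, slit along $z\le-e^{m_*}$, with the square-root singularity (D.5) at the tip. Hence $R=e^{m_*}$, and the singular part of $P$ is $B(1+z/R)^{1/2}+O((1+z/R)^{3/2})$. The transfer theorem of singularity analysis [15] gives (3.10).

Finally, expand the first equation of (D.3) at $k=iu$, using $|q|\le C/(1+k^2)$. This gives $h(iu)=2P(u)/c+O(c^{-2})$. Therefore

$$\log R=-u_*^2-h(iu_*)=-\frac{2\Phi(0)}c+O(c^{-2}),$$

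which is (3.11).
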